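\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}

\title{A Short Proof for the Stretch Factor of $c$-Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal chain $(p_1,\dots,p_n)$ is a \emph{$c$-chain} if
$|p_ip_j|+|p_jp_k|\le c|p_ip_k|$ whenever $i<j<k$. Its \emph{stretch factor} is
its length divided by $|p_1p_n|$. Chen, Dumitrescu, Mulzer, and T\'oth proved
that for every $c\ge4$ there are noncrossing planar $c$-chains with $n=4^m+1$
vertices and stretch factor $(n-1)^{(1+\log(c-2)-\log c)/2}$. As $c$ grows, the
exponent approaches $1/2$, which is the exponent of their upper bound.

We give a short proof of this theorem, with the same parameters. In place of a
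Koch curve, we use two copies of a chain in disjoint rectangles, joined by one
edge. The gap between the rectangles prevents crossings, and it reduces the
$c$-chain condition to the inequality $2xy\le x^2+y^2$. We also shorten the
proof of the upper bound, and extend both arguments to $\RR^d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

How long can a path be if no three of its vertices reveal a large detour?
Comparing the length of a path with the distance between its ends is a basic
theme in the study of geometric networks~\cite{NS07}. Some conditions on a few
points at a time keep this ratio bounded. This is the case for curves with
increasing chords~\cite{Ro94} and for self-approaching curves~\cite{IKL99}.

Chen, Dumitrescu, Mulzer, and T\'oth~\cite{CDMT} showed that the $c$-chain
condition behaves differently. In the plane it limits the ratio to $O(\sqrt n)$
for fixed $c$, and noncrossing chains come arbitrarily close to this exponent
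when $c$ is large. Their examples are the polygonal approximations of a
Ces\`aro--Koch curve. Consecutive pieces of that curve touch, so two vertices in
different pieces can be arbitrarily close, and most of their proof deals with
this fact. It determines the convex hulls of the pieces, finds two further
self-similarities of the curve, and then runs an induction with four cases, the
last of which requires distance estimates between several triangles. We know of
no shorter proof in the literature. Van Golden, Kombrink, and
Samuel~\cite{GKS26} recently verified a related three-point condition for
generalized Koch curves, also by a case analysis. Their contraction ratios are
at most $1/3$, whereas exponents near $1/2$ require ratios near $1/2$.

The pieces need not touch, however. The $c$-chain condition concerns only the
vertices, so we may keep the pieces apart and cross each gap with a single edge.
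The ingredients of this approach are classical. Arcs that visit a Cantor set
and cross its gaps along segments go back to Osgood~\cite{Os03}; see also Lance
and Thomas~\cite{LT91}. Our order of traversal is the Z-order of Lebesgue's
curve~\cite{Sa94}. The principle that a hierarchy of well-separated clusters,
listed cluster by cluster, satisfies a three-point condition underlies the
theorem of Nekvinda and Zindulka~\cite{NZ12} that ultrametric spaces are
monotone; see also~\cite[Lemma~2.3]{KMZ14}. In a similar spirit, uniformly
disconnected planar sets lie on quasicircles~\cite{Ma99}. Our contribution is to
apply these ideas to $c$-chains, in a rectangle whose shape yields the constants
of~\cite{CDMT} in one line. None of the cited results is used in the proofs.

\paragraph{Definitions.}
Let $P=(p_1,\dots,p_n)$ be a polygonal chain in $\RR^d$ with $p_1\ne p_n$. We
write $|P|=\sum_{i<n}|p_ip_{i+1}|$ for its length and $\delta_P=|P|/|p_1p_n|$
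for its \emph{stretch factor}. The chain is \emph{simple}, or
\emph{noncrossing}, if its edges are disjoint except that consecutive edges
share an endpoint. For $c\ge1$, it is a \emph{$c$-chain} if
\begin{equation}\label{eq:chain}
|p_ip_j|+|p_jp_k|\le c\,|p_ip_k|\qquad\text{for all }1\le i<j<k\le n.
\end{equation}
Similarities preserve all three notions. Logarithms are binary.

\paragraph{Our results.}
The main purpose of this note is a new proof of the planar lower
bound~\cite[Theorem~4]{CDMT}, for the same $c$ and $n$ and with exactly the same
stretch factor (Section~\ref{sec:lower}). For completeness, we first give a
condensed proof of the upper bound that it complements
(Section~\ref{sec:upper}). Both arguments carry over to $\RR^d$
(Section~\ref{sec:higher}). There the exponent $(1-\eps)(d-1)/d$ is reached with
$c=8\sqrt d/\eps$, while the value of $c$ obtained in~\cite{CDMT} is exponential
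in $1/\eps$ for fixed $d$. We do not revisit the recognition algorithms
of~\cite{CDMT}.

\section{Upper Bounds in the Plane}\label{sec:upper}

The following proof is the packing argument of~\cite[Theorem~3]{CDMT}. The only
change is that we sort the edges by length instead of grouping them into dyadic
classes.

\begin{theorem}\label{thm:upper}
Every planar $c$-chain $P$ on $n$ vertices satisfies
$\delta_P\le4c^2\sqrt{n-1}$.
\end{theorem}

\begin{proof}
Scale $P$ so that $|p_1p_n|=1$. Every vertex $p$ satisfies
$|p_1p|+|pp_n|\le c$, so it is within distance $c/2$ of the midpoint $o$ of
$p_1p_n$. Hence the edge lengths, in sorted order, satisfy
$c\ge\ell_1\ge\dots\ge\ell_{n-1}$.

By~\eqref{eq:chain}, we have $|p_ip_{i+1}|\le c|p_ip_k|$ whenever $i<k$. Thus
the initial vertices of the $t$ longest edges have pairwise distances at least
$\ell_t/c$. The open disks of radius $\ell_t/(2c)\le1/2$ around these vertices
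are disjoint, and they lie in the disk of radius $c$ around $o$. Comparing areas
gives $t(\ell_t/(2c))^2\le c^2$, that is, $\ell_t\le2c^2/\sqrt t$. Now sum over
$t=1,\dots,n-1$.
\end{proof}

\section{Lower Bounds in the Plane}\label{sec:lower}

We turn to the main theorem.

\begin{theorem}[Chen, Dumitrescu, Mulzer, and T\'oth]\label{thm:lower}
Let $c\ge4$, let $m\ge0$ be an integer, and let $n=4^m+1$. Then some simple
planar $c$-chain on $n$ vertices has stretch factor
\[
(n-1)^{\frac{1+\log(c-2)-\log c}{2}}=\Bigl(2-\frac4c\Bigr)^m.
\]
\end{theorem}

If $c=4$ or $m=0$, the required stretch factor is $1$, and $n$ points in order
along a line will do. So assume that $c>4$ and $m\ge1$. We define an operation
that joins two chains, show that it preserves simple $c$-chains
(Lemma~\ref{lem:join}), and then iterate it (Lemma~\ref{lem:iterate}).

\paragraph{Construction.}
Choose $r>0$ such that
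\begin{equation}\label{eq:gap}
g:=1-2r^2\ \ge\ 2/c.
\end{equation}
Let $B=[0,1]\times[0,r]$, and let $D=\sqrt{1+r^2}$ be its diameter. Call a chain
\emph{admissible} if it is a simple $c$-chain that lies in $B$ and runs from
$(0,0)$ to $(1,r)$. The maps
\[
f(x,y)=(ry,\,rx)\qquad\text{and}\qquad h(x,y)=(1-r^2+ry,\,rx)
\]
are similarities of ratio $r$. They send $B$ onto the rectangles
\[
f(B)=[0,r^2]\times[0,r]\qquad\text{and}\qquad h(B)=[1-r^2,1]\times[0,r],
\]
which lie in $B$, have diameter $rD$, and are separated by a vertical strip of
width $g$. For admissible chains $P$ and $Q$, let the \emph{join} $P*Q$ list the
vertices of $f(P)$ and then those of $h(Q)$. It has one new edge, the
\emph{bridge} from $(r^2,r)$ to $(1-r^2,0)$, and so
\begin{equation}\label{eq:length}
|P*Q|=r\,(|P|+|Q|)+\sqrt{r^2+g^2}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.2,line join=round]
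\fill[black!12] (0,0) rectangle (1,.66);
\draw plot[mark=*,mark size=.3pt] coordinates
 {(0,0) (0,.66) (.5,.33) (1,0) (1,.66)};
\node[below] at (.5,0) {$B$};
\begin{scope}[shift={(1.25,0)}]
\fill[black!12] (0,0) rectangle (.436,.66);
\fill[black!12] (.564,0) rectangle (1,.66);
\draw[red,thick] (.436,.66)--(.564,0);
\draw plot[mark=*,mark size=.3pt] coordinates
 {(0,0) (.436,0) (0,.66) (.436,.66)};
\draw plot[mark=*,mark size=.3pt] coordinates
 {(.564,0) (1,0) (.782,.33) (.564,.66) (1,.66)};
\node[below] at (.218,0) {$f(B)$};
\node[below] at (.782,0) {$h(B)$};
\end{scope}
\begin{scope}[shift={(2.5,0)}]
\fill[black!12] (0,0) rectangle (.436,.66);
\fill[black!12] (.564,0) rectangle (1,.66);
\draw[red,thick] (.436,.66)--(.564,0);
\draw plot[mark=*,mark size=.3pt] coordinates
 {(0,0) (0,.287) (.436,0) (.436,.287) (0,.373) (0,.66) (.436,.373) (.436,.66)};
\draw plot[mark=*,mark size=.3pt] coordinates
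 {(.564,0) (.564,.287) (1,0) (1,.287) (.564,.373) (.564,.66) (.782,.516)
  (1,.373) (1,.66)};
\end{scope}
\end{tikzpicture}
\caption{From left to right: $Z_5$, $Z_9=Z_4*Z_5$, and $Z_{17}=Z_8*Z_9$. The
bridge of the last join is red.}\label{fig:z}
\end{figure}

\begin{lemma}\label{lem:join}
If $P$ and $Q$ are admissible, then so is $P*Q$.
\end{lemma}

\begin{proof}
The join lies in $B$ and runs from $(0,0)$ to $(1,r)$. It is simple, because
$f(P)$ and $h(Q)$ are simple chains in disjoint rectangles, and the bridge meets
these rectangles only at its endpoints.

Consider vertices $p_i,p_j,p_k$ of $P*Q$ with $i<j<k$. If $p_i$ and $p_k$ are in
the same rectangle, then so is $p_j$, and~\eqref{eq:chain} is inherited from $P$
or $Q$. Otherwise $|p_ip_k|\ge g$. The vertex $p_j$ shares a rectangle with one
of $p_i,p_k$. Its distance to that vertex is at most $rD$, and so its distance
to the other is at most $rD+|p_ip_k|$. By~\eqref{eq:gap},
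\[
2rD\ \le\ r^2+D^2\ =\ 2-g\ \le\ (c-1)g.
\]
Therefore $|p_ip_j|+|p_jp_k|\le2rD+|p_ip_k|\le c\,|p_ip_k|$.
\end{proof}

We start the recursion with the N-shaped chain
$Z_4=\bigl((0,0),(0,r),(1,0),(1,r)\bigr)$ and the chain $Z_5$ obtained from it
by inserting the center of $B$ as a vertex on the middle edge. For $s\ge3$ and
$n\in\{2^s,2^s+1\}$, put
\[
Z_n=Z_{\lfloor n/2\rfloor}*Z_{\lceil n/2\rceil}.
\]
The chain $Z_n$ has $n$ vertices; see Figure~\ref{fig:z}.

\begin{lemma}\label{lem:iterate}
For $s\ge2$ and $n\in\{2^s,2^s+1\}$, the chain $Z_n$ is admissible and has
stretch factor at least $(2r)^s$.
\end{lemma}

\begin{proof}
The chains $Z_4$ and $Z_5$ are simple. In either chain, two nonconsecutive
vertices are a corner and the center of $B$, or lie on opposite vertical sides
of $B$. Their distance is thus at least $D/2$. Since all distances are at most
$D$, both are $4$-chains, and hence admissible. Moreover, $2r^2<1$ and
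$rD<\sqrt{3/4}<1$, so their stretch factor is
\[
1+\frac{2r}{D}\ >\ 2r^2+2r^2\ =\ (2r)^2.
\]
This settles $s=2$. The induction step follows from Lemma~\ref{lem:join} and the
inequality $\delta_{P*Q}\ge r(\delta_P+\delta_Q)$, which is a consequence
of~\eqref{eq:length}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Condition~\eqref{eq:gap} holds for $0<r\le r_0:=\sqrt{1/2-1/c}$. By
Lemma~\ref{lem:iterate} with $s=2m$, the chain $Z_n$ is a simple $c$-chain for
every such $r$, and for $r=r_0$ its stretch factor is at least
$(4r_0^2)^m=(2-4/c)^m>1$.

To obtain equality, decrease $r$. By~\eqref{eq:length} and $|Z_4|=|Z_5|=2r+D$,
the stretch factor $|Z_n|/D$ is continuous in $r$ and tends to $1$ as $r\to0$.
Hence it equals $(2-4/c)^m$ for some $r\in(0,r_0]$.
\end{proof}

\section{Generalizations to Higher Dimensions}\label{sec:higher}

Throughout this section, $d\ge2$. We recover Theorems~8 and~9 of~\cite{CDMT}
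with explicit constants.

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper-d}
Every $c$-chain $P$ on $n$ vertices in $\RR^d$ satisfies
$\delta_P\le\frac{2d}{d-1}\,c^2(n-1)^{(d-1)/d}$.
\end{theorem}

\begin{proof}
Use balls instead of disks in the proof of Theorem~\ref{thm:upper}. Comparing
volumes gives $t(\ell_t/(2c))^d\le c^d$, so $\ell_t\le2c^2t^{-1/d}$. Finally,
$\sum_{t=1}^{n-1}t^{-1/d}\le\int_0^{n-1}t^{-1/d}\,\mathrm{d}t
=\frac{d}{d-1}(n-1)^{(d-1)/d}$.
\end{proof}

\subsection{Lower bounds in $\RR^d$}

We replace the rectangle by a box whose side lengths form a geometric
progression. Since the chains in~\cite[Theorem~9]{CDMT} are axis-parallel, we
also replace the bridge by a staircase.

\begin{theorem}\label{thm:lower-d}
Let $0<\eps<1$ and $c\ge8\sqrt d/\eps$. For all sufficiently large $n$, some
simple axis-parallel $c$-chain on $n$ vertices in $\RR^d$ has stretch factor at
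least $(n-1)^{(1-\eps)(d-1)/d}$.
\end{theorem}

\begin{proof}
Define $r>0$ by $r^d=1/2-\eps/4$. The box
$B=[0,1]\times[0,r]\times\dots\times[0,r^{d-1}]$ has diameter at most $\sqrt d$.
Here we call a chain \emph{admissible} if it is a simple axis-parallel $c$-chain
in $B$ from the origin to the opposite corner. The similarities
\[
f(x)=r\,(x_d,x_1,\dots,x_{d-1})\qquad\text{and}\qquad
h(x)=f(x)+(1-r^d,0,\dots,0)
\]
send $B$ onto $\{x\in B:x_1\le r^d\}$ and $\{x\in B:x_1\ge1-r^d\}$. These boxes
lie on opposite sides of the hyperplane $x_1=1/2$, at distance $\eps/4$ from it.
Let $q_1=(1/2,r,\dots,r^{d-1})$, and for $j=2,\dots,d$ obtain $q_j$ from
$q_{j-1}$ by setting the $j$th coordinate to zero. For admissible $P$ and $Q$,
let $P*Q=\bigl(f(P),q_1,\dots,q_d,h(Q)\bigr)$.

We claim that $P*Q$ is admissible. The new edges form an axis-parallel path from
$(r^d,r,\dots,r^{d-1})$ to $(1-r^d,0,\dots,0)$. This path is monotone in each
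coordinate and meets the two boxes only at its endpoints, so $P*Q$ is simple.
If $p_i$ and $p_k$ are in the same box, then~\eqref{eq:chain} is inherited as
before. Otherwise $|p_ip_k|\ge\eps/4$; note that any two of the points $q_j$ are
at distance at least $r^{d-1}>1/4$. In this case
$|p_ip_j|+|p_jp_k|\le2\sqrt d\le c\,|p_ip_k|$, which proves the claim.

For $d+1\le n\le3d+1$, let $Z_n$ be a path along $d$ edges of $B$ from the
origin to the opposite corner, subdivided so as to have $n$ vertices. It is
admissible, since monotonicity in each coordinate gives
$|p_ip_j|+|p_jp_k|\le\|p_k-p_i\|_1\le\sqrt d\,|p_ip_k|$. For $n\ge3d+2$, put
$Z_n=Z_{\lfloor(n-d)/2\rfloor}*Z_{\lceil(n-d)/2\rceil}$. Then $Z_n$ is an
admissible chain on $n$ vertices for every $n\ge d+1$.

As $\delta_{P*Q}\ge r(\delta_P+\delta_Q)$, induction on $s\ge0$ shows that
$\delta_{Z_n}\ge(2r)^s$ whenever $n+d\ge2^s(2d+1)$. By concavity,
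$\log(1-\eps/2)>-\eps$, and so
\[
\alpha:=\log(2r)=\frac{d-1+\log(1-\eps/2)}{d}
>\frac{d-1-\eps}{d}\ge(1-\eps)\,\frac{d-1}{d}>0.
\]
The largest permissible $s$ gives $\delta_{Z_n}\ge(n/(4d+2))^\alpha$, which
exceeds the required bound for large $n$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Three comments place the construction among the questions raised
in~\cite{CDMT}.

\begin{enumerate}
\item The range $1<c<4$ was left open there, and our construction covers part of
it. The proof of Lemma~\ref{lem:join} needs only $g>0$ and $2rD\le(c-1)g$. For
$r=1/2$, the second condition reads $c\ge1+\sqrt5$. Thus for every
$c>1+\sqrt5\approx3.24$, some $r>1/2$ satisfies both. Start with the diagonal of
$B$, and join the current chain with itself $s$ times. The result is a simple
$c$-chain with $2^{s+1}$ vertices and stretch factor at least $(2r)^s$, a
positive power of the number of vertices up to a constant factor. The argument
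gives no such bound for $c\le1+\sqrt5$.

\item Our proof avoids the Koch chains altogether. In particular, it does not
decide whether they satisfy~\eqref{eq:chain} with the smaller constant suggested
by the computer experiments in~\cite{CDMT}.

\item For fixed $c$, the exponents in Theorems~\ref{thm:upper}
and~\ref{thm:lower} still differ. It would be interesting to determine the
optimal exponent for simple $c$-chains as a function of $c$.
\end{enumerate}

\end{document}
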